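# The motivic Białynicki-Birula decomposition by degenerating the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, direct proof of Brosnan's decomposition of the integral Chow motive of a smooth projective scheme with a $\mathbb G_m$-action over an arbitrary field. We write down a correspondence in each direction and show that both composites are unipotent. The only local computation is the dimension of one tangent space. The proof uses neither the Białynicki-Birula–Hesselink theorem nor Karpenko's theorem on relative cellular spaces. We also deduce Brosnan's decompositions of projective homogeneous varieties.

## 1. Introduction

Let $k$ be any field. Chow groups have integer coefficients. As in [Br], for smooth projective $Y,Y'$ with $Y$ connected,
$$\operatorname{Hom}\big(M(Y)(n),M(Y')(n')\big)=\mathrm{CH}_{\dim Y+n-n'}(Y\times Y').$$

**Theorem.** *Let $X$ be a smooth projective $k$-scheme with a $\mathbb G_m$-action. Then the fixed scheme $Z$ is smooth, and*
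$$M(X)\cong\bigoplus_F M(F)(a_F).\tag{1}$$
*Here $F$ runs over the connected components of $Z$, and $a_F$ is the dimension of the positive-weight part of $T_zX$ at any geometric point $z$ of $F$.*

*More precisely, let $\alpha$ and $\beta$ be the classes of the closures of*
$$\{(\lim_{t\to0}tx,\ x)\}\subset Z\times X\qquad\text{and}\qquad\{(x,\ \lim_{t\to\infty}tx)\}\subset X\times Z.$$
*They are morphisms $\alpha:\bigoplus M(F)(a_F)\to M(X)$ and $\beta:M(X)\to\bigoplus M(F)(a_F)$. If $Z$ has $r$ components, then*
$$(1-\alpha\beta)^r=0,\qquad(1-\beta\alpha)^r=0.\tag{2}$$
*Thus $\alpha$ is an isomorphism, with inverse $\sum_{j=0}^{r-1}(1-\beta\alpha)^j\beta$.*

Formula (1) is the main theorem of Brosnan's paper [Br, Theorem 3.5]. He states it as a coproduct in the category of correspondences. That category is a full subcategory of Chow motives, so (1) gives his statement.

### Earlier proofs

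Del Baño [dB] proved (1) with rational coefficients, and Brosnan proved it integrally. The simplest earlier proof I know is Brosnan's, which combines two theorems.

1. **The Białynicki-Birula theorem.** The scheme $Z$ is smooth, and $X$ has a filtration by closed subsets whose successive differences are affine-space fibrations over the components of $Z$. This is due to Iversen [I], Białynicki-Birula [BB1, BB2] and, over general fields, Hesselink [He].
2. **Karpenko's theorem** [K], as extended by Chernousov, Gille and Merkurjev [CGM]. Such a filtration splits the motive. One computes $\mathrm{CH}(Y\times X)$ for every smooth projective $Y$, using homotopy invariance and splitting the localization sequences, and then applies Manin's identity principle.

There are later versions for oriented cohomology theories [NZ] and for Voevodsky's motives ([W], [HPL, Appendix A]). These also start from the affine fibrations.

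### What is new

The proof below bypasses both theorems. It never shows that a map is an affine fibration, computes no Chow group of a stratum, and needs neither an induction over a filtration nor the identity principle. It rests on two observations.

* The limit of the graph of $t\in\mathbb G_m$ as $t\to0$ has dimension $\dim X$. Near a point $(z,z)$ with $z$ fixed, it lies in an explicit scheme whose tangent space has that same dimension. This gives every smoothness and multiplicity-one statement we need, including the smoothness of $Z$.
* All remaining terms strictly raise weights, so they are nilpotent and need not be computed.

The argument also gives (2) and the explicit inverse, which I have not found in the literature.

Several ingredients have precedents. Taking the limit of the graph of a flow is Harvey and Lawson's approach to Morse theory, which they also apply to $\mathbb C^*$-actions on Kähler manifolds [HL]. The flow $(s^{-1}x,sy)$ used below appears in their Lemma 3.5. Drinfeld [D] constructed a smooth degeneration of $X$ to the fibre product of attractor and repeller, and Lemma 2 is an elementary projective form of that result. Drinfeld and Gaitsgory [DG] used this degeneration to reprove Braden's theorem on sheaves. The triangularity of intersections of opposite cells is familiar from Schubert calculus.

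## 2. Tools

Besides basic scheme theory, the proof uses three standard facts.

**(A) Linearization.** *A connected smooth projective $\mathbb G_m$-scheme $X$ embeds equivariantly in some $\mathbb P^N$ with a diagonal action.*

We recall the proof. Let $\mathcal L$ be very ample, and let $a,q:\mathbb G_m\times X\to X$ be the action and the projection. Since $X$ is smooth, $q^*$ is surjective on Picard groups [Ha, II.6.5, 6.6, 6.16]. Hence there is an isomorphism $a^*\mathcal L\cong q^*\mathcal L$ that is the identity at $t=1$. Its failure to be a cocycle is a unit on $\mathbb G_m^2\times X$. This unit has the form $cs^it^j$, with $c$ in the field $H^0(X,\mathcal O)$. It equals $1$ when $s=1$ and when $t=1$, so it is $1$. Thus $\mathcal L$ is linearized, and an eigenbasis of $H^0(X,\mathcal L)$ gives the embedding.

**(B) Rational equivalence** [F, §1.6]. *Let $\Gamma\subset\mathbb P^1\times Y$ be an integral closed subscheme of dimension $d+1$ that dominates $\mathbb P^1$. Its fibres over $0$ and $1$ have pure dimension $d$ and have the same class in $\mathrm{CH}_d(Y)$.*

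**(C) Composition** [F, §8.1, Proposition 8.2(a), §16.1]. *Let $Y_1,Y_2,Y_3$ be connected, smooth and projective. Let $P\subset Y_1\times Y_2$ and $Q\subset Y_2\times Y_3$ be integral closed subschemes. Then $[Q]\circ[P]$ is the push-forward to $Y_1\times Y_3$ of a cycle $c$ on $C=P\times_{Y_2}Q$. If an open subscheme $C^\circ\subset C$ is reduced and of the expected pure dimension $\dim P+\dim Q-\dim Y_2$, then $c|_{C^\circ}=[C^\circ]$.*

Fact (C) says that an intersection product is supported on the intersection, and that a reduced proper intersection has multiplicity one. We apply it component by component.

## 3. Proof of the theorem

The action preserves the connected components of $X$, so we may assume that $X$ is connected, of dimension $d$. By (A), we may take $X\subset\mathbb P^N$ with
$$t\cdot[x_0:\dots:x_N]=[t^{n_0}x_0:\dots:t^{n_N}x_N].$$
"Point" means $\bar k$-point. Intersections and fibre products are scheme-theoretic.

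### Step 1. Weights

The *weights* of a point $x$ are the integers $n_i$ with $x_i\ne0$. Let $U_m\subset X$ be the open set of points that have $m$ as a weight. Define closed subschemes of $U_m$ by
$$X_m^+=\{x_i=0\text{ for }n_i<m\},\qquad X_m^-=\{x_i=0\text{ for }n_i>m\},\qquad Z_m=X_m^+\cap X_m^-.$$
The fixed scheme of $\mathbb P^N$ is the disjoint union of the projectivized weight spaces, so $Z=\coprod Z_m$. Every point of $X$ lies in exactly one $X_m^+$ and in exactly one $X_{m'}^-$.

On $X_m^+$, the formula $tx=[t^{n_i-m}x_i]$ extends to $t=0$. The extension still maps into $X$, because $t$ is a nonzerodivisor on $\mathbb A^1\times X_m^+$. Thus $p^+(x)=\lim_{t\to0}tx$ is a morphism retracting $X_m^+$ onto $Z_m$. Likewise, $p^-(x)=\lim_{t\to\infty}tx$ retracts $X_m^-$ onto $Z_m$.

Write $x\preceq y$ if every weight of $x$ is $\le$ every weight of $y$. Write $x\prec y$ if every weight of $x$ is $<$ every weight of $y$. Both conditions are closed: they say that $x_jy_i=0$ whenever $n_j>n_i$, respectively $n_j\ge n_i$. Two properties are immediate.

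* **(O1)** If $x\preceq y\preceq z$ and one of the two relations is strict, then $x\prec z$.
* **(O2)** If $x\preceq y$, then $x\not\prec y$ if and only if $(x,y)\in U_m\times U_m$ for some $m$. This $m$ is unique.

Let $Y$ be $X$ or $Z$. Call a class in $\mathrm{CH}(Y\times Y)$ *strict* if it is represented by a cycle supported on $\{x\prec y\}$. Write $\equiv$ for congruence modulo the subgroup of strict classes.

**Lemma 1.** *If $\nu$ is strict, then $\nu^r=0$.*

*Proof.* By (C), $\nu^r$ is represented by a cycle supported on the pairs $(x,y)$ joined by a chain $x=x^{(0)}\prec\dots\prec x^{(r)}=y$. The least weight increases strictly along such a chain. But if $m$ is the least weight of a point, then $p^+$ sends that point to $Z_m$, and at most $r$ of the $Z_m$ are nonempty. So there is no such chain. ∎

### Step 2. The limit of the diagonal

Let $\Gamma\subset\mathbb P^1\times X\times X$ be the closure of
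$$\{(t,x,y):t\in\mathbb G_m,\ x=ty\},$$
and let $D$ be its fibre over $0$. The fibre over $1$ is the diagonal. By (B), $D$ has pure dimension $d$ and $[D]=[\Delta_X]$.

For $t\neq\infty$, the equations $x_jy_i=t^{n_j-n_i}x_iy_j$ with $n_j\ge n_i$ hold on $\Gamma$. So on $D$ we have
$$x_jy_i=0\quad(n_j>n_i),\qquad\qquad x_jy_i=x_iy_j\quad(n_j=n_i).\tag{3}$$
In particular, $x\preceq y$ on $D$. Consider the following two closed subschemes of $U_m\times U_m$:
$$D_m=D\cap(U_m\times U_m),\qquad V_m=X_m^-\times_{Z_m}X_m^+.$$

**Lemma 2.** *We have $D_m=V_m$, and this scheme is smooth.*

*Proof.* We may extend scalars to $\bar k$. Locally on $U_m\times U_m$, both $x$ and $y$ have an invertible coordinate of weight $m$. The first equations in (3) therefore give $x\in X_m^-$ and $y\in X_m^+$, and the second give $p^-(x)=p^+(y)$. So $D_m$ is a closed subscheme of $V_m$.

Let $z$ be a point of $Z_m$, and write $T_zX=T^-\oplus T^0\oplus T^+$ according to the sign of the weights. A standard affine chart containing $z$ has coordinates of weights $n_i-m$. In this chart, $X_m^-$, $Z_m$ and $X_m^+$ are the intersections of $X$ with the linear subspaces of weights $\le0$, $=0$ and $\ge0$. Hence
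$$T_zX_m^-=T^-\oplus T^0,\qquad T_zZ_m=T^0,\qquad T_zX_m^+=T^0\oplus T^+.\tag{4}$$
Since $p^\pm$ are retractions, it follows that $T_{(z,z)}V_m\cong T^-\oplus T^0\oplus T^+$, which has dimension $d$.

The point $(z,z)$ lies on $D$, because $(t,z,z)\in\Gamma$ for all $t$. Therefore
$$d=\dim\mathcal O_{D_m,(z,z)}\le\dim\mathcal O_{V_m,(z,z)}\le\dim T_{(z,z)}V_m=d.$$
So $\mathcal O_{V_m,(z,z)}$ is regular, hence a domain. Its quotient $\mathcal O_{D_m,(z,z)}$ has the same dimension, so the two rings are equal.

Let $\Omega\subset V_m$ be the largest open set on which $V_m$ is smooth and equal to $D_m$. We have shown that $\Omega$ contains every $(z,z)$. For $s\in\bar k^\times$, the automorphism $(x,y)\mapsto(s^{-1}x,sy)$ preserves $V_m$. It also preserves $D_m$, because $(t,x,y)\mapsto(s^{-2}t,s^{-1}x,sy)$ preserves $\Gamma$. Hence it preserves $\Omega$.

Finally, let $(x,y)\in V_m$. As $s\to0$, the point $(s^{-1}x,sy)$ tends to $(z,z)$, where $z=p^-(x)=p^+(y)$. It therefore lies in $\Omega$ for some $s\ne0$, and so $(x,y)\in\Omega$. ∎

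By Lemma 2 and (O2), $V=\coprod V_m$ is the open subscheme of $D$ where $x\not\prec y$, and it is reduced. Consequently
$$[\Delta_X]=[D]\equiv[\overline V].\tag{5}$$

The schemes $X_m^+$, $X_m^-$ and $Z_m$ are retracts of $V_m$, through $y\mapsto(p^+y,y)$, $x\mapsto(x,p^-x)$ and $z\mapsto(z,z)$. A retract of a smooth scheme is smooth, by the infinitesimal lifting criterion. So all three are smooth.

For a component $F$ of $Z$, put $X_F^\pm=(p^\pm)^{-1}(F)$. These schemes are connected, since each of their points is joined to $F$ by an image of $\mathbb A^1$. Being smooth, they are integral. By (4),
$$\dim X_F^+=\dim F+a_F,\qquad\dim X_F^-=d-a_F.\tag{6}$$
In particular, $a_F$ does not depend on $z$.

### Step 3. The two composites

Put
$$A^\circ=\coprod_F\{(p^+y,y):y\in X_F^+\}\subset Z\times X,\qquad B^\circ=\coprod_F\{(x,p^-x):x\in X_F^-\}\subset X\times Z.$$
Let $A$ and $B$ be their reduced closures, so that $\alpha=[A]$ and $\beta=[B]$. By (6), these are morphisms with the twists stated in the theorem.

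The relation $\preceq$ holds on $A^\circ$, hence on $A$. The part of $A^\circ$ over $Z_m$ is closed in $Z_m\times U_m$. So, by (O2), $A^\circ$ is exactly the open subscheme of $A$ where $\prec$ fails. The same holds for $B^\circ\subset B$.

We now apply (C) twice. Each time, $C$ is a scheme of triples, and $C^\circ$ is the open subscheme where $\prec$ fails between the first and last entries. A cycle supported outside $C^\circ$ pushes forward to a strict class.

*The composite $\alpha\beta$.* Here $C=B\times_ZA$, and its points are triples $x\preceq z\preceq y$. By (O1), neither relation is strict on $C^\circ$. Hence $C^\circ=B^\circ\times_ZA^\circ$, which projects isomorphically onto $V$. It is smooth of dimension $d$. This is the expected dimension, since over $F$ we have
$$(d-a_F)+(\dim F+a_F)-\dim F=d.$$
By (C) and (5),
$$\alpha\beta\equiv[\overline V]\equiv[\Delta_X].$$

*The composite $\beta\alpha$.* Here $C=A\times_XB$, and its points are triples $z\preceq x\preceq z'$. On $C^\circ$, neither relation is strict, and $z,z'$ lie in the same $Z_m$. Hence $C^\circ=\coprod_m(X_m^+\cap X_m^-)=Z$, embedded diagonally. It is smooth. It has the expected dimension, since along $F$ we have
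$$(\dim F+a_F)+(d-a_F)-d=\dim F.$$
By (C),
$$\beta\alpha\equiv[\Delta_Z].$$

Lemma 1 now gives (2). So $\alpha\beta$ and $\beta\alpha$ are invertible, and $\alpha$ is an isomorphism with inverse $(\beta\alpha)^{-1}\beta=\sum_{j<r}(1-\beta\alpha)^j\beta$. This proves the theorem. ∎

**Remark.** The nilpotent correction can be nonzero. Let $\mathbb G_m$ act on $\mathbb P^2$ with weights $-1,0,1$, and blow up the middle fixed point. The exceptional curve contains two fixed points $z,z'$, with tangent weights $(-1,2)$ and $(1,-2)$. It is the closure of both $X_z^+$ and $X_{z'}^-$. Its self-intersection $-1$ is therefore an off-diagonal entry of $\beta\alpha$.

## 4. Projective homogeneous varieties

For completeness, we deduce Brosnan's two decompositions of homogeneous varieties [Br, Theorems 4.5 and 7.4]. They extend results of Köck [Kö], Karpenko [K], and Chernousov, Gille and Merkurjev [CGM]. The tangent-space and root computations follow [Br]. We shorten the rest by using a generic cocharacter in place of an induction, and by computing the Galois action without twisting to the quasi-split form.

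Let $G$ be a connected reductive $k$-group. A smooth projective $G$-scheme $X$ is *quasi-homogeneous* if $\operatorname{Lie}G_{\bar k}\to T_xX$ is surjective at every point $x$. Equivalently, $G\times X\to X\times X$ is smooth. Over $\bar k$, the orbit maps are then smooth. So the orbits are open, they are the connected components, and each is a flag variety $G/P$ with $P$ a smooth parabolic subgroup.

**Lemma 3.** *Let $X$ be quasi-homogeneous under $G$, and let $\lambda:\mathbb G_m\to G$ be a cocharacter. Then $X^\lambda$ is quasi-homogeneous under the connected reductive group $L=Z_G(\lambda)$.*

*Proof.* The group $L$ preserves $X^\lambda$, which is smooth by the theorem. At a point $z$ of $X^\lambda$, the surjection $\operatorname{Lie}G_{\bar k}\to T_zX$ is $\mathbb G_m$-equivariant. Its weight-zero part is $\operatorname{Lie}L_{\bar k}\to T_zX^\lambda$, which is therefore surjective. ∎

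Let $S$ be a maximal split torus of $G$. The *semisimple anisotropic kernel* of $G$ is the derived group of $Z_G(S)$.

**Corollary 1.** *If $X$ is quasi-homogeneous under $G$, then $M(X)$ is a direct sum of Tate twists of motives of irreducible quasi-homogeneous $Z_G(S)$-schemes. These schemes are also quasi-homogeneous under the derived and adjoint groups of $Z_G(S)$.*

*Proof.* Choose a cocharacter $\lambda$ of $S$ that is orthogonal to no nonzero weight of $S$ on $\operatorname{Lie}G$. Then $Z_G(\lambda)=Z_G(S)$. Apply the theorem and Lemma 3. A reductive group has the same flag varieties as its derived and adjoint groups. ∎

For the explicit version, choose a maximal $k$-torus $T\supset S$ and compatible orders on the character groups of $T$ and $S$. Let $R\supset R^+\supset\Sigma$ be the roots, positive roots and simple roots over a separable closure $k_s$. Let $\Sigma_0\subset\Sigma$ consist of the simple roots trivial on $S$, and let $W$ be the Weyl group. For $J\subset\Sigma$, write $R_J$ and $W_J$ for the associated root subsystem and Weyl group. Write $P_J$ for the parabolic subgroup with roots $R^+\cup R_J$.

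For $\gamma\in\operatorname{Gal}(k_s/k)$, let $u_\gamma\in W$ be the unique element such that $\gamma^*=u_\gamma\gamma$ preserves $\Sigma$. This defines the $*$-action. On $W$, it is given by $\gamma*w=\gamma^*w(\gamma^*)^{-1}$.

We use the following standard structure theory.

* If $I\supset\Sigma_0$ is a $*$-stable subset of $\Sigma$, some cocharacter $\lambda$ of $S$ is zero on $I$ and positive on $\Sigma\setminus I$. Its centralizer is the Levi subgroup $L_I$ with roots $R_I$ [Sp, Chapter 15].
* The $T$-fixed points of $G/P_J$ are the points $wP_J$ with $w\in W/W_J$. Each is determined by the roots of its stabilizer. A Borel subgroup has exactly one fixed point on a flag variety [Sp, Chapters 6 and 8].
* An element $w$ is the shortest in $wW_J$ if and only if $wR_J^+\subset R^+$. It is the shortest in $W_IwW_J$ if and only if, in addition, $R_I^+\subset wR^+$. Moreover, $\ell(w)=\#(R^+\cap wR^-)$. See [Hu, §§1.6–1.10] and [Bo, IV, §1, Exercise 3].

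**Corollary 2.** *Let $I,J\subset\Sigma$ be $*$-stable, with $I\supset\Sigma_0$. Let $X$ be a projective $G$-variety with $X_{k_s}\cong G_{k_s}/P_J$. Let $E$ be the set of shortest representatives of $W_I\backslash W/W_J$. Then*
$$M(X)\cong\bigoplus_O M(Z_O)(\ell(O)),$$
*where $O$ runs over the $*$-orbits in $E$ and $\ell(O)$ is the common length of the elements of $O$. Each $Z_O$ is quasi-homogeneous under $L_I$, and $(Z_O)_{k_s}=\coprod_{w\in O}Z_w$. Here $Z_w$ is the flag variety of $L_I$ of type*
$$J_w=\{\delta\in I:w^{-1}\delta\in R_J\}.$$

*Proof.* Apply the theorem to the cocharacter $\lambda$ attached to $I$. We identify the components of $X^\lambda$, first geometrically and then over $k$. Put $\Phi=R^+\cup R_J^-$.

*Components.* By Lemma 3, each geometric component is a flag variety of $L_I$. It therefore contains exactly one point fixed by the Borel subgroup $B_I\supset T$ of $L_I$ with roots $R_I^+$. Write the $T$-fixed points of $X$ as $x_w=wP_J$, with $wR_J^+\subset R^+$. The stabilizer of $x_w$ has roots $w\Phi$, so $B_I$ fixes $x_w$ exactly when $R_I^+\subset w\Phi$. Since $wR_J^-\subset R^-$, this means $R_I^+\subset wR^+$, that is, $w\in E$. Thus the components are the distinct orbits $Z_w=L_Ix_w$ with $w\in E$. They are defined over $k_s$.

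*Types.* For $\delta\in I$, the root $-w^{-1}\delta$ is negative. So $-\delta\in w\Phi$ exactly when $w^{-1}\delta\in R_J$. Hence $Z_w$ has type $J_w$.

*Twists.* The weights of $T$ on $T_{x_w}X$ form the set $wR^-\setminus wR_J^-$. Those positive on $\lambda$ are the ones in $R^+\setminus R_I^+$. The set $R^+\cap wR^-$ meets neither $wR_J^-$ nor $R_I^+$, so there are exactly $\ell(w)$ such weights.

*Galois action.* Since $\gamma$ fixes $\lambda$, both $\lambda$ and $u_\gamma\lambda=\gamma^*\lambda$ are dominant. They are therefore equal, and $u_\gamma\in W_I$ [Hu, §1.12]. The stabilizer of the $T$-fixed point $\gamma(x_w)$ has roots $\gamma(w\Phi)=u_\gamma^{-1}(\gamma*w)\Phi$. Hence
$$\gamma(x_w)=u_\gamma^{-1}x_{\gamma*w}\in Z_{\gamma*w}.$$
So the components of $X^\lambda$ over $k$ correspond to the $*$-orbits in $E$. ∎
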